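# First-order transitions of triangulated surfaces on a spherical core in the thermodynamic limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koibuchi simulated the intrinsic curvature model on a triangulated sphere enclosing a hard core, for core radii $R$ up to half a reference radius. He reported a first-order transition with a jump in the Gaussian bond potential $S_1/N$. We treat the limit $N\to\infty$ rigorously. If the core-free model has a first-order transition into a smooth phase of radius $R_s$, the transition persists at the same coupling for every $R<R_s$ and keeps at least the fraction $\cos^2(\pi R/2R_s)$ of its latent heat. The other results need no such hypothesis. The potential $S_1/N$ cannot jump out of a phase in which it equals $3/2$. The core also creates a first-order transition of its own. For an impenetrable core it occurs at zero coupling, for every $R/\sqrt N>0$. For a large core into which the triangles may dip slightly, it occurs at positive coupling, and the mean square size, the curvature energy and $S_1/N$ all jump.

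## 1 Introduction

A phantom surface of fixed connectivity is expected to be collapsed at small curvature coefficient and smooth at large coefficient [1,2]. Several simulations and renormalization group calculations indicate a first-order transition between these phases [3,4]. Such a transition is also seen numerically when the curvature energy is purely intrinsic [5].

A membrane that contains a hard body cannot shrink freely, so the transition might disappear. Koibuchi [6] examined this question for the intrinsic curvature model with a spherical core of radius $R$ and $N\le12252$ vertices. He found a first-order transition for $R/R_0\le50\%$, where $R_0\simeq0.185\sqrt N$ is a reference radius. He observed that it weakens as $R$ grows, and suggested that it survives for larger $R/R_0<1$. He also reported a jump of $S_1/N$, which for $R/R_0\le30\%$ starts from the core-free value $3/2$.

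In this paper we study the same Hamiltonian for $N\to\infty$ with $R/\sqrt N$ fixed, and prove the following.

1. For every core that fits inside the smooth phase, the transition is first order if and only if it is first order without the core. The transition point does not move, and the latent heat is nonincreasing in $R$ and has an explicit lower bound (Theorem 2).
2. A jump of $S_1/N$ out of a phase with $S_1/N=3/2$ is impossible (Theorem 3).
3. The model with a core does have first-order transitions (Theorems 4 and 5). To our knowledge, no phase transition had been proved in this model.

We do not prove that the core-free transition of [5] exists. The transitions in item 3 have a different mechanism, and we do not identify them with the one simulated in [6].

## 2 Model

### 2.1 Phantom surfaces under constraints

We first recall related work and the ideas that we borrow.

Membranes attached to a frame have been studied by renormalization group methods [7,8] and, for the intrinsic curvature model, by simulation [9]. The identity $\langle S_1\rangle/N\to3/2$ for unconstrained surfaces is a standard consequence of scaling [10].

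Kotecký and Luckhaus [11] and Cicalese, Gloria and Ruf [12] derived elastic free energies for vector-valued gradient fields by cutting and gluing blocks. We use the same general strategy. Their theorems do not cover our singular curvature energy or our topological constraint. A vector Gaussian field conditioned to avoid a fixed ball, without enclosing it, is treated in [13,14].

Fine folds allow a membrane to contract at no cost. This idea comes from Pipkin's relaxed membrane energy [15], and Section 3 develops a version of it that includes entropy.

Section 4 uses the degeneracy of conformal maps onto a sphere [16] and the observation that lattice-scale configurations can undercut their energy [17]. Isolating such configurations by short loops is the Courant–Lebesgue argument, familiar from the bubbling of harmonic maps [18].

### 2.2 Model with an enclosed hard core

Let $\mathcal M$ be the surface of the regular icosahedron with unit edges. Dividing each edge into $\ell$ parts gives a triangulation with $N=10\ell^2+2$ vertices. A configuration $X=(X_i)\in(\mathbb R^3)^N$ is extended linearly over the triangles. The *star* of a vertex consists of it and its neighbours, and its *spokes* are the bonds at that vertex.

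Let $\delta_i$ be the sum of the angles at vertex $i$. The Hamiltonian is
$$
S=S_1+\alpha S_2,\qquad S_1=\sum_{(ij)}|X_i-X_j|^2,\qquad S_2=\sum_iv_i,\qquad v_i=\frac{\delta_i}{2\pi}-1-\log\frac{\delta_i}{2\pi}\ge0 .
$$
Since $\sum_i\delta_i=2\pi(N-2)$, our $S_2$ differs from the energy $-\sum_i\log(\delta_i/2\pi)$ of [6] only by the constant $2$. The mean square size is $X^2=N^{-1}\sum_i|X_i-\bar X|^2$, where $\bar X$ is the centre of mass.

The hard-core potential of [6] requires $|X_i|>R$. This alone gives an infinite partition function, because the surface can be translated away from the core. Enclosure must therefore be imposed explicitly. Fix $\gamma\in(0,1]$, and let $\Omega_R$ be the set of configurations such that

- $|X_i|>R$ for all $i$;
- the surface avoids the closed ball of radius $\gamma R$ about the origin and has nonzero winding number around it.

For small $\gamma$, the second condition does little more than define enclosure. For $\gamma=1$, the core is impenetrable to whole triangles. We show $\gamma$ as a superscript when needed.

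Put
$$
Z_N(\alpha,R)=\int_{\Omega_R}e^{-S}\prod_idX_i,\qquad f_N(\alpha,r)=-\frac1N\log Z_N(\alpha,r\sqrt N).
$$
The core-free partition function $Z_N(\alpha)$ is defined with $X_1=0$ and no other constraint.

Rescaling gives $Z_N(\alpha,R)=R^{3N}\int_{\Omega_1}e^{-R^2S_1-\alpha S_2}$. Hence $f_N+3\log r$ is concave in $(\alpha,r^2)$, and
$$
\frac{\langle S_2\rangle}N=\frac{\partial f_N}{\partial\alpha},\qquad \frac{\langle S_1\rangle}N=\frac32+r^2\frac{\partial f_N}{\partial r^2}. \tag{1}
$$

Section 3.1 shows that $f_N$ is locally bounded on $\alpha>-1/10$, $r>0$, uniformly in $N$. Every sequence of sizes therefore has a subsequence along which $f_N^\gamma$ and $f_N^1$ converge locally uniformly. We write $f$ for the limit. **All results hold along every such subsequence.**

By the exponential Chebyshev inequality, $S_2/N$ and $S_1/N$ concentrate on the intervals obtained by inserting the one-sided derivatives of $f$ into (1). We call
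$$
\Delta(\alpha,r)=\partial_\alpha^-f-\partial_\alpha^+f
$$
the *latent heat*. A transition is first order when $\Delta>0$.

For $\alpha\ge0$ we shall see that $f_0(\alpha)=-\lim N^{-1}\log Z_N(\alpha)$ exists. Its latent heat is $\Delta_0(\alpha)$. The cost of the core is
$$
g(\alpha,r)=f(\alpha,r)-f_0(\alpha),
$$
which is nondecreasing in $r$.

The squared sides of a triangle sum to at least $4\sqrt3$ times its area. Also, radial projection maps a surface in $\Omega_R$ onto the sphere of radius $\gamma R$ without increasing area. Thus
$$
S_1\ge2\sqrt3\,\mathrm{Area}\ge c\gamma^2R^2\quad\text{on }\Omega_R,\qquad c=8\sqrt3\,\pi. \tag{2}
$$

## 3 Folding technique

We divide the lattice into blocks of side $L$, and always take $N$ large after fixing $L$. Constants $C$ do not depend on $N$ or $L$, and $\varepsilon_L$ denotes quantities that vanish as $L\to\infty$. To *jitter* a vertex is to add an independent uniform vector in $[-\frac12,\frac12]^3$.

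We write $\mathsf H$ for entropy, differential or discrete. We use the Gibbs inequality
$$
-\log\int_Ae^{-S}\le\mathbb E_\mu S-\mathsf H(\mu),
$$
which holds for every probability density $\mu$ supported in $A$.

### 3.1 Preliminary bounds

**Lemma 1.** *Let $j$ be a neighbour of $i$. Fix the other vertices, with nonzero spokes at $i$. Let $X_j=x+\zeta$, where $\zeta$ is a jitter or a centred isotropic Gaussian vector with variance in $[1/12,1]$. Then $(\mathbb Ev_i^4)^{1/4}\le C(1+|x-X_i|)$.*

*Proof.* Let $ijk$ be a triangle, and let $D$ be the distance from $X_j$ to the line $X_iX_k$. Then $D/|X_j-X_i|\le\delta_i\le6\pi$, so
$$
v_i\le C+|X_j-X_i|+\log_+(1/D).
$$
Moreover $\mathbb P(D<s)\le Cs^2$. ∎

Jittering all vertices of a regular icosahedron of inradius $R+2$ now gives $Z_N(\alpha,R)\ge e^{-CN}$. The same construction works without the core.

For upper bounds, colour the vertices with 19 colours so that vertices of one colour have disjoint stars. For each colour, some spanning tree contains all the corresponding spokes. Its bond vectors can be used as integration variables.

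For a single star with independent isotropic spokes, $e^{av_i}$ is integrable when $a<2$. On $\Omega_R$ the origin lies in the convex hull of the vertices, so $|X_1|\le\sqrt{NS_1}$. Hölder's inequality over the colours then gives $Z_N(\alpha,R)\le e^{CN}$ for $\alpha\ge-1/10$. The same bound holds with $S_1/2$ in place of $S_1$. Hence, for some constant $K$, the event $S_1\le KN$ has probability at least $1/2$, with or without the core.

The angle sum $\delta_i$ is a nonconstant analytic function on the connected set where no two consecutive spokes are parallel. So $v_i>0$ almost everywhere. Using the tree of the largest colour class, we get for any integrable $w:\mathbb R^3\to(0,1]$
$$
\int_{X_1=0}e^{-\beta S_2}\prod_{(ij)}w(X_i-X_j)\le\theta_w(\beta)^N,\qquad\theta_w(\beta)\to0\quad(\beta\to\infty). \tag{3}
$$

### 3.2 Folding and gluing blocks

In the rest of this section $\alpha\ge0$. Cover all but $O(L\sqrt N)$ vertices by disjoint $L\times L$ rhombi inside the faces of $\mathcal M$. These are the *blocks*. A block $B$ has a boundary $\partial B$ of $4L-4$ vertices and an interior $B^\circ$. Put
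$$
S_B=\sum_{(ij)\subset B}|X_i-X_j|^2+\alpha\sum_{i\in B^\circ}v_i,\qquad e^{-L^2\varphi_L}=\int e^{-S_B},
$$
where one vertex is pinned in the integral. The bounds above give $|\varphi_L|\le C$.

Let $\mu$ be a density on configurations of $B$ under which one vertex, the *root*, lies in a fixed unit cube. Its *excess* is
$$
a(\mu)=\mathbb E_\mu S_B-\mathsf H(\mu)-L^2\varphi_L\ge0 .
$$

**Lemma 2 (folding).** *Let $X$ have law $\mu$, let $T$ be an affine 1-Lipschitz map of $\mathbb R^3$, and put $q=L^{1/4}$. There is a random configuration $X'$ of $B$, with all boundary vertices jittered, such that $|X_i'-TX_i|\le Cq$ and*
$$
\mathbb ES_B(X')-\mathsf H(X')\le L^2\varphi_L+a(\mu)+\varepsilon_L\bigl(L^2+a(\mu)\bigr).
$$

*Proof.* In this proof $S_1$ refers to the bonds of $B$. The Gibbs inequality gives $\frac12\mathbb ES_1-\mathsf H(\mu)\ge-CL^2$. Therefore
$$
\Lambda:=L^2+\mathbb ES_1\le C\bigl(L^2+a(\mu)\bigr).
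$$

*Construction.* Up to isometries, $T=\mathrm{diag}(m_1,m_2,m_3)$ with $0\le m_k\le1$. Let $w_k$ be continuous with $w_k(0)=0$ and with a $q$-periodic slope. The slope is $+1$ on the first fraction $(1+m_k)/2$ of each period and $-1$ on the rest. For $\tau\in[0,q]^3$, set
$$
\Phi(x)=\bigl(w_k(x_k+\tau_k)\bigr)_{k=1}^3 .
$$
Then $\Phi$ is 1-Lipschitz and $|\Phi-T|\le Cq$. It is an isometry on each cell bounded by the fold planes.

Let $\nu$ be the number of crossings of fold planes by bonds. Averaging over $\tau$ shows that we can fix $\tau$ with $\mathbb E\nu\le C\Lambda/q$. Let $J$ consist of $\partial B$ and the endpoints of all crossing bonds, so that $\mathbb E|J|\le C\Lambda/q$. Define $X'$ by applying $\Phi$ and then jittering $J$.

*Entropy.* Let $\Theta$ list the cells that contain the vertices. Given $\Theta$, the map $\Phi$ is a volume-preserving injection and $J$ is fixed. Independent noise does not lower entropy, so
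$$
\mathsf H(X')\ge\mathsf H(X'|\Theta)\ge\mathsf H(X|\Theta)=\mathsf H(X)-\mathsf H(\Theta).
$$
The list $\Theta$ is determined by the cell of the root, which has at most 27 values, and by $3(L^2-1)$ integer increments along a spanning tree. Their absolute values sum to at most $\nu$. An integer random variable $n$ has entropy at most $\mathbb E|n|\log q+C/q$. Hence $\mathsf H(\Theta)\le C\Lambda(\log q)/q$.

*Energy.* The mean of $S_1$ increases by at most $C\,\mathbb E|J|$. Every vertex of $J$ has a neighbour in $J$. So if $i$ has no neighbour in $J$, its star moves rigidly and $v_i$ is unchanged. There are at most $6|J|$ other vertices. By Lemma 1 and Cauchy–Schwarz, they contribute at most
$$
C\,\mathbb E\bigl(|J|+\sqrt{|J|S_1}\bigr)\le C\Lambda/\sqrt q .\qquad∎
$$

For a family $\mathcal T$ of blocks, let $\Gamma$ be the set of vertices outside their interiors. This set is connected. Let $W$ be the part of $S_1$ from bonds not contained in a block of $\mathcal T$. These bonds have both ends in $\Gamma$, and
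$$
S=W+\sum_{B\in\mathcal T}S_B+\alpha\sum_{i\in\Gamma}v_i. \tag{4}
$$
The *tube* around a configuration $y$ is $\{X:\max_i|X_i-y_i|\le L^3\}$. Its free energy is $F(y)=-N^{-1}\log\int_{\rm tube}e^{-S}$.

**Lemma 3 (gluing).** *Suppose $S_1(y)\le CN$ and $|\Gamma|\le CN/L$. For $B\in\mathcal T$, let $\mu_B$ and $T_B$ be as in Lemma 2, with $\sum_Ba(\mu_B)\le CN$. Suppose that, almost surely, $|T_BX_i-y_i|$ is at most $C$ on $\partial B$ and at most $CL^2$ on $B$. Then*
$$
F(y)\le\varphi_L+\frac1N\Bigl[W(y)+\sum_Ba(\mu_B)\Bigr]+\varepsilon_L .
$$

*Proof.* Fill the blocks of $\mathcal T$ independently using Lemma 2. Place each remaining vertex at $y_i$ and jitter it. The result lies in the tube, and its entropy is the sum of the block entropies.

On $\Gamma$ it is within $Cq$ of $y$, so
$$
W\le\bigl(\sqrt{W(y)}+Cq\sqrt{|\Gamma|}\bigr)^2\le W(y)+\varepsilon_LN .
$$
Each vertex of $\Gamma$ has a jittered neighbour in $\Gamma$. By Lemma 1, the last term of (4) has mean at most $Cq|\Gamma|+C\sqrt{|\Gamma|S_1(y)}\le\varepsilon_LN$. Now apply the Gibbs inequality. ∎

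Call a block *tame* if its squared bond lengths sum to at most $L^3$. Any two vertices of a tame block are joined by a path of bonds of total length at most $2L^2$.

**Lemma 4 (cutting).** *Let $\mathcal A\subset\{S_1\le KN,\ |X_1|\le KN\}$ have positive measure. There is $Y\in\mathcal A$ whose family $\mathcal T$ of tame blocks has $|\Gamma|\le CN/L$ and the following property. For $B\in\mathcal T$ there are densities $\mu_B$, supported on tame configurations with $|X_i-Y_i|\le2$ on $\partial B$, such that*
$$
W(Y)+\sum_Ba(\mu_B)\le-\log\int_{\mathcal A}e^{-S}-N\varphi_L+\varepsilon_LN .
$$

*Proof.* At most $KN/L^3$ blocks are not tame, so $|\Gamma|\le CN/L$. For $X\in\mathcal A$, record $\mathcal T$ and the integer unit cube containing each $X_i$ with $i\in\Gamma$.

Along a spanning tree of $\Gamma$, the squared increments of the cube labels sum to at most $CN$. The number of records is therefore at most
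$$
2^{N/L^2}\,CN^3\,e^{CN/L}\Bigl(\sum_{n\in\mathbb Z}e^{-n^2/L}\Bigr)^{3CN/L}\le e^{\varepsilon_LN}.
$$
Choose the record of largest weight, and a configuration $Y\in\mathcal A$ with that record. Every $X\in\mathcal A$ with the same record has $W(X)\ge W(Y)-CN/\sqrt L$.

Let $\mu_B$ be proportional to $e^{-S_B}$ on the tame configurations whose boundary vertices lie in the recorded cubes. Its normalizing constant is $e^{-L^2\varphi_L-a(\mu_B)}$. Drop the last term of (4) and integrate. Each vertex outside the tame blocks contributes a unit volume, and the claim follows. ∎

Apply Lemma 4 to $\{X_1\in[0,1]^3,\ S_1\le KN\}$. This gives $-N^{-1}\log Z_N(\alpha)\ge\varphi_L-\varepsilon_L$.

For the reverse bound, let $\mu_*$ be the free Gibbs measure of a block with its root uniform in a unit cube. It has zero excess. Lemma 3 with $y=0$, $T_B=0$ and $\mu_B=\mu_*$ gives $-N^{-1}\log Z_N(\alpha)\le\varphi_L+\varepsilon_L$. Hence $f_0$ exists and $\varphi_L\to f_0$.

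Next take $\mathcal A=\Omega_R\cap\{S_1\le KN\}$, or any subset of it whose Gibbs probability is bounded below. Lemma 4 gives $Y\in\mathcal A$ with
$$
W(Y)+\sum_Ba(\mu_B)\le N\bigl(g(\alpha,r)+\varepsilon_L\bigr). \tag{5}
$$
In particular, $g\ge0$.

**Lemma 5 (random contraction).** *Let $Y$ be as in (5). Let $\Psi$ be a random map into $\mathbb R^3$ that is $C^2$ near the surface $Y$. Suppose that at every point $x$ of this surface*
$$
\|D\Psi(x)\|\le1,\qquad\|D^2\Psi(x)\|\le L^{-4},\qquad\mathbb P(D\Psi(x)\ne0)\le\kappa .
$$
*Then for some realization, $y_i=\Psi(Y_i)$ satisfies $F(y)\le f_0+\kappa g+\varepsilon_L$.*

*Proof.* Let $T_B$ be the affine approximation to $\Psi$ at the position in $Y$ of the root of $B$. Tameness gives $|T_BY_i-y_i|\le C$ on $B$. If $T_B$ is constant, replace $\mu_B$ by $\mu_*$. The hypotheses of Lemma 3 then hold, and the mean total excess is at most $\kappa\sum_Ba(\mu_B)$.

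For every bond, Cauchy–Schwarz gives
$$
\mathbb E|y_i-y_j|^2\le|Y_i-Y_j|^2\int_0^1\mathbb P\bigl(D\Psi(Y_i+s(Y_j-Y_i))\ne0\bigr)\,ds .
$$
Thus $\mathbb EW(y)\le\kappa W(Y)$. Average the bound of Lemma 3 and use (5). ∎

## 4 Results

### 4.1 Dependence on the core radius

**Theorem 1.** *For $\gamma\in(0,1]$, $\alpha\ge0$, $r>0$ and $0<t<1$,*
$$
g(\alpha,tr)\le\bigl[1-(1-t)^3\bigr]\,g(\alpha,r). \tag{6}
$$
*If $tr>3\sqrt{g(\alpha,r)}$, then also*
$$
g\bigl(\alpha,\,tr-3\sqrt{g(\alpha,r)}\bigr)\le\sin^2(\pi t/2)\,g(\alpha,r). \tag{7}
$$

*Proof.* Fix a small $\eta>0$.

For (6), take a smooth 1-periodic function $\chi$ with values in $[0,1]$ and mean $t$, vanishing on an interval of length $1-t-\eta$. With $\tau$ uniform in $[0,1]^3$, set
$$
\Psi_k(x)=\int_0^{x_k}\chi(N^{-1/4}s+\tau_k)\,ds .
$$
Lemma 5 applies with $\kappa=1-(1-t-\eta)^3$. Since $\Psi(x)=tx+O(N^{1/4})$, the tube around $y$ lies in $\Omega_{(t-\eta)R}$. So $g(\alpha,(t-\eta)r)\le\kappa g(\alpha,r)+\varepsilon_L$. Let $L\to\infty$ and then $\eta\to0$.

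For (7), put $b=\sqrt{g(\alpha,r)+\eta}$ and take $L$ large. By (5) and tameness, all bonds of $Y$ are at most $b\sqrt N$ long. The surface $Y$ therefore lies outside the radius $R_1=(r-b)\sqrt N$.

Choose a smooth function $k$ on $[0,\pi]$ such that $0\le k'\le1/t$, $k(\vartheta)=\vartheta/t$ near $0$, and $k=\pi$ on $[\pi t+\eta,\pi]$. Let $\psi$ be the map of the unit sphere that replaces the polar angle $\vartheta$ by $k(\vartheta)$. It is smooth, has degree one, and collapses a cap to a point.

Its principal stretches are $k'$ and $\sin k/\sin\vartheta$. For $\vartheta\le\pi/2$, concavity gives
$$
\sin k\le\sin\min(\vartheta/t,\pi/2)\le(\sin\vartheta)/t .
$$
For $\vartheta\ge\pi/2$, the same bound follows from $\pi-k\le(\pi-\vartheta)/t$. Hence $\|D\psi\|\le1/t$.

With $O$ a uniform random rotation, set $\Psi(x)=tR_1\psi(Ox/|x|)$. Lemma 5 applies with $\kappa=\sin^2((\pi t+\eta)/2)$, the area fraction outside the cap.

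The surface $\Psi\circ Y$ lies on the sphere of radius $tR_1$ and has the winding number of $Y$. Every surface in the tube around $y$ is pointwise within $b\sqrt N+L^3$ of it. So the tube lies in $\Omega_{(tr-3b)\sqrt N}$. Again let $L\to\infty$ and then $\eta\to0$. ∎

### 4.2 Persistence of the transition

The ratio $Z_N(\alpha,R)/Z_N(\alpha)$ is the mean volume of the set of admissible core centres inside a core-free surface. Thus $g(\alpha,r)=0$ whenever the core-free surface encloses a ball of radius $r\sqrt N+1$ with probability $e^{-o(N)}$.

We accordingly define the radius $R_s=r_s\sqrt N$ of the phase just above a coupling $\alpha_c>0$ by
$$
r_s=\limsup_{\alpha\downarrow\alpha_c}\ \sup\{r:g(\alpha,r)=0\},\qquad\sup\emptyset=0 .
$$
A smooth spherical phase has $r_s>0$.

**Theorem 2.** *For every $\gamma\in(0,1]$ and $0<r<r_s$,*
$$
\cos^2\Bigl(\frac{\pi r}{2r_s}\Bigr)\Delta_0(\alpha_c)\le\Delta(\alpha_c,r)\le\Delta_0(\alpha_c),
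$$
*and $\Delta(\alpha_c,r)$ is nonincreasing in $r$. In particular, a first-order transition at $\alpha_c$ without the core, or with one core radius below $R_s$, implies a first-order transition at $\alpha_c$ for all core radii below $R_s$.*

*Proof.* For $r<r_s$, the function $g(\cdot,r)$ vanishes along a sequence decreasing to $\alpha_c$. Therefore $g(\alpha_c,r)=0$ and $\partial^+_\alpha g(\alpha_c,r)=0$. It follows that
$$
\Delta(\alpha_c,r)=\Delta_0(\alpha_c)-D(r),\qquad D(r)=\lim_{\alpha\uparrow\alpha_c}\frac{g(\alpha,r)}{\alpha_c-\alpha}.
$$
The function $D$ is nonnegative and nondecreasing. Since $\Delta\ge0$, we also have $D\le\Delta_0$.

Take $r<r'<r_s$ and $r/r'<t<1$. For $\alpha$ near $\alpha_c$ we have $tr'-3\sqrt{g(\alpha,r')}>r$. Then (7) gives
$$
D(r)\le\sin^2(\pi t/2)\,D(r')\le\sin^2(\pi t/2)\,\Delta_0 .
$$
Let $r'\uparrow r_s$ and $t\downarrow r/r_s$. ∎

Physically, a surface larger than the core has material to spare. A fraction $\cos^2(\pi r/2r_s)$ of it can enter the collapsed phase while the rest holds the core.

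### 4.3 The Gaussian bond potential

Put $I(s)=s-\frac32-\frac32\log(2s/3)$ for $s>0$. This function is positive except at $s=3/2$.

Suppose that $h(r)\ge0$ and that $h+3\log r$ is concave in $r^2$. Let $s=\frac32+r^2\partial h/\partial r^2$, with either one-sided derivative. For every $x>0$,
$$
0\le h(\sqrt x\,r)\le h(r)+s(x-1)-\tfrac32\log x .
$$
Letting $x\to\infty$ shows that $s>0$. Taking $x=3/(2s)$ then gives
$$
I(s)\le h(r). \tag{8}
$$

**Theorem 3.** *Let $\gamma\in(0,1]$. Suppose that $\langle S_1\rangle/N\to3/2$ throughout an open set $\mathcal U$ of the quadrant $\alpha>0$, $r>0$. Let $(\alpha_N,r_N)$ tend to a point of the closure of $\mathcal U$ with $r>0$. Then at these parameters $S_1/N\to3/2$, in mean and in probability. Thus $S_1/N$ has neither a jump nor two separated peaks at the boundary of $\mathcal U$.*

*Proof.* By (1), $g$ is locally constant in $r$ on $\mathcal U$. By (6), the constant is zero. By continuity, $g=0$ on the closure.

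At such a point, (8) with $h=g$ shows that both one-sided derivatives of $f$ in $r$ vanish. Concavity and locally uniform convergence give $\langle S_1\rangle/N\to3/2$ along $(\alpha_N,r_N)$. Convergence in probability follows by applying the exponential Chebyshev inequality, with $x$ near $1$, to
$$
\langle e^{(1-x)S_1}\rangle=x^{-3N/2}\,Z_N(\alpha,\sqrt xR)/Z_N(\alpha,R).\qquad∎
$$

For $R/R_0=20\%$ and $30\%$, Ref. [6] reports both a smooth phase with $S_1/N=3/2$ and a jump out of it. Theorem 3 shows that these two features cannot both survive as $N\to\infty$.

### 4.4 A transition for every radius of an impenetrable core

**Theorem 4.** *For $\gamma=1$ and every $r>0$, we have $g(0,r)=cr^2$ and $\Delta(0,r)>0$.*

*Proof. Step 1: lower bound at $\alpha=0$.* Let $\xi$ be the Gaussian field with weight $e^{-S_1}$ and $\xi_1=0$. Its variances are bounded by graph distances, which are $O(\sqrt N)$. So the set $G=\{\max_i|\xi_i|\le N^{1/3}\}$ has probability tending to one.

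Suppose that a translate of $X$ lies in $\Omega_R$. By (2), $S_1(X-\xi)\ge c(R-N^{1/3})^2$ for all $\xi\in G$.

The Gaussian isoperimetric inequality [19] implies that a standard Gaussian vector is at distance at least $d$ from a set of measure at least $1/2$ with probability at most $e^{-d^2/2}$. Here the squared norm is $2S_1$. Such $X$ therefore have probability at most $e^{-c(R-N^{1/3})^2}$. On $\{S_1\le KN\}$, translations contribute only a polynomial factor. Hence $g(0,r)\ge cr^2$.

*Step 2: the energy of a stretched star.* Far from the corners of $\mathcal M$, the six spokes of $\xi$ converge in law to a Gaussian vector $\xi^*\in\mathbb R^{18}$. Indeed, their covariances are determined by effective resistances. These lie between the wired and free resistances of a large hexagon, which have the same limit on a recurrent lattice [20]. The limit is nondegenerate, because conditional variances are at least $1/12$.

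Let $\omega$ be the spokes of a flat regular unit hexagon, and define
$$
e(A)=\mathbb E\,v(\xi^*+\sqrt A\,\omega).
$$
We need three properties of $e$.

- We have $e(0)>0$, since $v>0$ almost everywhere.
- We have $e(A)\to0$ as $A\to\infty$. On $|\xi^*|\le\sqrt A/10$ the integrand is bounded and tends to zero. The complement has exponentially small probability and is controlled by Lemma 1. This also bounds the $L^2$ norm of the integrand uniformly in $A$.
- The function $e$ is smooth on $[0,\infty)$, and $Ae'(A)$ is bounded. Shifting the Gaussian density shows that $e$ is an entire function of $\sqrt A$, and it is even by symmetry. For the bound, write $e(A)=\mathbb Ev(\omega+\xi^*/\sqrt A)$, differentiate the density, and use the $L^2$ estimate.

*Step 3: conformal trial states.* By uniformization there are conformal homeomorphisms $\phi$ from $\mathcal M$ to the unit sphere. They behave like $z^{6/5}$ at the corners, so they are Lipschitz. Let $j_\phi$ be the Jacobian. Sampling $(R+2N^{1/3})\phi$ at the vertices gives a configuration $y$ with
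$$
S_1(y)/R^2\to\sqrt3\int_{\mathcal M}|\nabla\phi|^2=c .
$$

For $\xi\in G$, the configuration $y+\xi$ and its translates by a unit cube lie in $\Omega_R$. Restrict the partition function to these configurations and apply Jensen's inequality. The term of $S_1(y+\xi)$ linear in $\xi$ averages to zero, because $G$ is symmetric. By Lemma 1, conditioning on $G$ changes the mean of $S_2$ by $o(N)$. The squared bond lengths of $y$ tend locally to $10r^2j_\phi$. So for all $\alpha>-1/10$,
$$
f^1(\alpha,r)\le f_0(0)+cr^2+\alpha\,\bar e(\phi,r),\qquad\bar e(\phi,r)=\frac1{|\mathcal M|}\int_{\mathcal M}e(10r^2j_\phi). \tag{9}
$$
By Step 1, equality holds at $\alpha=0$. Every $\bar e(\phi,r)$ is thus the slope of a supporting line of $f^1$ at $\alpha=0$. It remains to show that these slopes are not all equal.

*Step 4: the slopes differ.* Take a conformal coordinate $\zeta$ on $\mathcal M$ with $0$ and $\infty$ at opposite face centres. Write the area element as $\rho(\zeta)\,d^2\zeta$. By threefold symmetry, we can normalize $\zeta$ so that the flat coordinate near $0$ is $\zeta+O(\zeta^4)$. Then $\rho=1+O(|\zeta|^3)$.

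Let $\phi_s$ be the inverse stereographic projection of $\zeta/s$, and put $u=e-e(0)$. Then
$$
Q(s):=|\mathcal M|\,[\bar e(\phi_s,r)-e(0)]=\int\rho\,u(a_s/\rho)\,d^2\zeta,\qquad a_s=\frac{40r^2s^2}{(s^2+|\zeta|^2)^2}.
$$

We claim that replacing $\rho$ by $1$ changes $Q(s)$ by $o(s^2)$ as $s\to0$. The $\rho$-derivative of the integrand is $u(A)-Au'(A)$ with $A=a_s/\rho$, and this is $O(\min(1,A^2))$. So on a small fixed disc around $0$, the change is at most
$$
C\int|\zeta|^3\min(1,s^4|\zeta|^{-8})\,d^2\zeta=O(s^{5/2}).
$$
Outside that disc we use $|u(A)-u'(0)A|\le C\min(A,A^2)$. By dominated convergence, both integrals there equal $u'(0)\int a_s+o(s^2)$. This proves the claim.

Substituting $s^2+|\zeta|^2=sz$ and using $u(\infty)=-e(0)$, we obtain
$$
Q(s)=\pi s\int_s^\infty u\Bigl(\frac{40r^2}{z^2}\Bigr)dz+o(s^2)=\pi s\int_0^\infty u\Bigl(\frac{40r^2}{z^2}\Bigr)dz+\pi e(0)s^2+o(s^2).
$$
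Since $e(0)>0$, the function $Q$ is not constant. ∎

### 4.5 A shape transformation at positive coupling

For $\gamma<1$, a few long bonds can hold the core more cheaply than a conformal wrapping. This gives a transition at positive $\alpha$.

**Theorem 5.** *Fix $\alpha>0$. For every $\gamma<1$ close enough to $1$, there is $r_c$ such that the model with $r=r_c$ has a first-order transition at $\alpha$. As $\gamma\to1$ we have $r_c\to\infty$, and the following changes occur when the coupling increases through $\alpha$.*

*(a) $S_2/N$ drops from $\partial^-_\alpha f_0(\alpha)>0$ to a value that tends to $0$.*

*(b) $S_1/N$ rises by an amount that tends to $f_0(\alpha)-f_0(0)>0$.*

*(c) $X^2/N$ rises from below an absolute constant to above a bound that tends to infinity.*

*These statements hold with probability tending to one, and $N\to\infty$ is taken first.*

*Proof. Step 1: defects.* A *defect* is a configuration of the planar triangular lattice, or of the fivefold cone, that is constant outside a finite set and satisfies the conditions defining $\Omega_1^\gamma$. Let $c_\gamma$ be the infimum of $S_1$ over defects. For $\gamma$ near $1$, with an absolute constant $C$,
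$$
c\gamma^2\le c_\gamma\le c-(1-\gamma)/C. \tag{10}
$$

The lower bound is (2). For the upper bound, sample the inverse stereographic projection of $\epsilon x$ on a uniformly shifted lattice. A squared bond length equals the mean squared derivative along the bond minus the variance of that derivative. The first terms sum on average to $c$. The variances are of order $\epsilon^4$ on an area of order $\epsilon^{-2}$. So some shift has $S_1\le c-\epsilon^2/C$.

The triangles stay outside the radius $1-C\epsilon^2$. Cutting off the $O(1/|x|)$ tail and dilating slightly cost arbitrarily little. Taking $\epsilon^2$ to be a small multiple of $1-\gamma$ proves (10).

*Step 2: two branches.* We show that for all $\gamma<1$ and all nonnegative couplings,
$$
g^\gamma=\min\{g^1,\ c_\gamma r^2\}. \tag{11}
$$

Clearly $g^\gamma\le g^1$. Now place a defect, dilated by $(1+\eta)R$, on the lattice. Apply Lemma 3 with $\mu_*$ and constant $T_B$ on the blocks where the configuration is constant. Letting $\eta\to0$ gives $g^\gamma\le c_\gamma r^2$.

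For the reverse inequality, fix $\eta>0$ and $L$, and take $Y$ from (5). The number of bonds longer than $\eta R$ is bounded. Along a subsequence, they accumulate at finitely many points of $\mathcal M$.

Around the vertex nearest to each such point, consider the lattice rings of radii $k\in[\sigma\ell,\sqrt\sigma\,\ell]$. Here $\sigma\to0$ so slowly that the long bonds lie inside the smallest rings. The sum of $1/k$ over this range diverges, while $S_1(Y)\le KN$. So on one of the rings, the squared bond lengths sum to $o(N)/k$. Its image has length $o(R)$.

Interpolate this loop linearly to one of its own vertices over $k$ further rings, either inwards or outwards. The cost in $S_1$ is at most $Ck$ times the energy of the loop, which is $o(N)$.

Inward interpolation replaces the discs bounded by these rings and gives a configuration $Y'$. Outward interpolation turns each removed disc into a closed surface. The winding numbers of these surfaces and of $Y'$ add up to that of $Y$. There are two cases.

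(i) Some closed disc has nonzero winding number. After division by $R-o(R)$ it is a defect, so the disc carries energy at least $c_\gamma R^2-o(N)$. The discs meet only $o(N)$ blocks, and each tame block carries at most $L^3$. Hence $W(Y)\ge c_\gamma R^2-o(N)$, and (5) gives $c_\gamma r^2\le g^\gamma+\varepsilon_L$.

(ii) All closed discs have winding number zero. Then $Y'$ has nonzero winding number and no bond longer than $\eta R$. Its tube lies in $\Omega^1_{(1-2\eta)R}$. Apply Lemma 3, with $T_B$ the identity, to the tame blocks that miss the discs. This increases $W$ by only $o(N)$. Hence $g^1((1-2\eta)r)\le g^\gamma(r)+\varepsilon_L$.

Letting $L\to\infty$ and $\eta\to0$ proves (11).

*Step 3: the branches cross.* By (3), $f_0$ is unbounded. Being concave, it has positive one-sided derivatives everywhere. Put $\lambda=f_0(\alpha)-f_0(0)>0$.

Fix one conformal map $\phi$ and write $\bar e=\bar e(\phi,r)$. By dominated convergence, $\bar e\to0$ as $r\to\infty$. For $\alpha'\ge0$ set
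$$
h(\alpha',r)=f^1(\alpha',r)-f_0(0)-cr^2 .
$$
By Theorem 4 and (9), $0\le h\le\alpha'\bar e$, and the slopes of $h$ in $\alpha'$ lie in $[0,\bar e]$. The difference between the two branches of (11) is
$$
d(\alpha',r)=g^1-c_\gamma r^2=(c-c_\gamma)r^2+h(\alpha',r)-[f_0(\alpha')-f_0(0)].
$$

Let $(c-c_\gamma)r^2$ range over $[\lambda/2,2\lambda]$. By (10), these radii tend to infinity as $\gamma\to1$, so $h\to0$ on this range. Hence $d(\alpha,\cdot)$ changes sign and has a zero $r_c$, with $(c-c_\gamma)r_c^2\to\lambda$.

For $\gamma$ near $1$ we have $\bar e<\partial^-_\alpha f_0(2\alpha)$. So $d(\cdot,r_c)$ is strictly decreasing on $(0,2\alpha)$. Near $(\alpha',r_c)$ we therefore have
$$
f^\gamma=\begin{cases}f_0(\alpha')+c_\gamma r^2,&0<\alpha'<\alpha,\\ f_0(0)+cr^2+h(\alpha',r),&\alpha<\alpha'<2\alpha.\end{cases}
$$
This gives the first-order transition and (a).

Below $\alpha$ we have $S_1/N\to\frac32+c_\gamma r_c^2$. Above $\alpha$, its limiting values are $cr_c^2+s$, where $I(s)\le2\alpha\bar e$ by (8). This proves (b).

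*Step 4: the size below the transition.* The lattice Poincaré inequality reads $X^2\le C_PS_1$, with $C_P$ an absolute constant. Suppose that the event
$$
\mathcal A=\{X^2>3C_PN,\ S_1\le c_\gamma R^2+2N\}
$$
has probability bounded below along a subsequence. Run Step 2 with $Y\in\mathcal A$. Since $d>0$, case (ii) is impossible for small $\eta$ and large $L$. In case (i) we have $S_1(Y')\le2N+o(N)$.

The difference $Y-Y'$ has energy $O(N)$ and is supported in discs of radius $o(\sqrt N)$. The Poincaré inequality in those discs gives $N^{-1}\sum_i|Y_i-Y_i'|^2=o(N)$. So $X^2(Y)\le2C_PN+o(N)$, a contradiction.

The bound on $S_1$ in $\mathcal A$ holds with probability tending to one. Hence so does $X^2\le3C_PN$.

*Step 5: the size above the transition.* In this step the constants do not depend on $\gamma$. By (10), $(1-\gamma)r_c^2\le C$. So (2) gives $S_1\ge cR^2-CN$ on $\Omega_R$. Also $Z_N\ge e^{-cR^2-CN}$. The Gibbs density is therefore at most $e^{CN}$.

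By Step 3, with probability tending to one,
$$
S_1\le cR^2+2N,\qquad S_2\le2\bar eN .
$$
Suppose in addition that $X^2\le mN$, where $m$ is fixed.

For an integer $k\ge0$, consider the triangles lying within $2^k\sqrt N$ of $\bar X$. Their radial projection onto the sphere of radius $\gamma R$ has area at most $C4^kN$. The other triangles must cover the rest of that sphere. By the area bound in (2), the triangles considered carry energy at most $C4^kN$.

By Chebyshev's inequality, there are at most $Cm4^{-k}N$ other triangles. Thus at most $C(1+m)4^{-k}N$ bonds are longer than $4^k$. Summing over $k$ gives
$$
\sum_{(ij)}\log(1+|X_i-X_j|)\le C_mN .
$$

Apply (3) with $w(x)=(1+|x|)^{-4}$ and $\beta=1/\bar e$. The probability of these configurations is at most
$$
e^{(C+4C_m+2)N+o(N)}\,\theta_w(1/\bar e)^N .
$$
For $\gamma$ close enough to $1$, depending on $m$, this tends to zero. This proves (c). ∎

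## 5 Summary and Conclusion

We have studied the intrinsic curvature model on a spherical core in the limit $N\to\infty$. The main tool is a folding inequality that compares the costs of enclosing cores of different radii.

Given the core-free transition into a smooth phase, which is the starting point of [6], its persistence follows for every core that fits inside that phase. The transition point is independent of the radius, and at least the fraction $\cos^2(\pi R/2R_s)$ of the latent heat remains. The potential $S_1/N$ is continuous at this transition, in contrast to what the finite-size data suggest. Theorems 1–3 also hold for the usual extrinsic bending energy. Their proofs use only that $v_i$ is a nonnegative function of a star, is invariant under isometries and dilations, and satisfies Lemma 1.

Independently of any numerical input, the core produces a first-order transition of its own. For $\gamma=1$ it lies at $\alpha=0$, for every $R/\sqrt N>0$. For $\gamma$ slightly below $1$ and large cores, it lies at positive $\alpha$. There it separates a surface that holds the core by a small defect from one that is stretched over the core, and $X^2/N$, $S_2/N$ and $S_1/N$ all jump.

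Two questions remain open. The first is to prove that the core-free model has a first-order transition with $R_s>0$. The second concerns cores larger than $R_s$. Equations (2), (8) and (11) give $R_s\le\sqrt{3N/2c}\simeq R_0$, and the actual smooth radius may be well below this bound. The suggestion of [6] is therefore established, under its premise, for $R<R_s$. The fate of that transition for $R_s\le R<R_0$ is not settled here.
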